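\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=20mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
{\theoremstyle{definition}\newtheorem{rmk}[thm]{Remark}}
\def\R{\mathbb{R}}
\def\A{\mathscr{A}}
\def\M{\mathcal{M}}
\def\RR{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Optimal weighted $L^q$-$L^r$ estimates of the Oseen semigroup in exterior domains, and pointwise bounds for the flow past a rigid body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We prove that the Oseen semigroup in an exterior domain of $\R^3$ is dominated pointwise by a truncated maximal function which travels with the drift. This determines the order of its norm for Muckenhoupt weights. For the wake weights $(1+|x|)^\alpha(1+|x|-x_1)^\beta$ with $\alpha,\beta\ge0$, the loss against the unweighted $L^q$-$L^r$ rate is exactly $t^{\max\{\alpha-\beta,0\}/2}$ in the whole Muckenhoupt range. We also find the exact rate for the gradient. It shows that the restriction $r\le3$ in the classical gradient estimate cannot be relaxed, which disproves a conjecture of Hishida. As applications we obtain sharp weighted stability estimates for the steady Navier-Stokes flow and faster convergence in Finn's starting problem.

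\section{Introduction}
Let a rigid body translate with velocity $-ae_1$ through a viscous incompressible fluid filling its exterior $D\subset\R^3$. We assume that $\partial D$ is of class $C^2$ and that the origin is an interior point of the body. Seen from the body, the velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u=\Delta u-a\partial_1u-\nabla p,\quad \dv u=0,\qquad u|_{\partial D}=-ae_1,\quad \lim_{|x|\to\infty}u=0 .
\end{equation}
The wake behind the body is described by the weights
\[
\rho_{\alpha,\beta}(x)=(1+|x|)^\alpha(1+s(x))^\beta,\qquad s(x)=|x|-x_1 .
\]
For small $a>0$, Finn's steady solution $u_s$ of \eqref{NS} is $O(\rho_{-1,-1})$. Its stability \cite{Sh,ES} and its attainability from rest \cite{GHS} were proved by means of the $L^q$-$L^r$ estimates of the Oseen semigroup $e^{-tA_a}$, due to Kobayashi and Shibata \cite{KS} and Enomoto and Shibata \cite{ES}. To follow the wake of a nonstationary flow one needs the best constants $N_j(t)$ in
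\begin{equation}\label{Nj}
\|\rho_{\alpha,\beta}\nabla^je^{-tA_a}P_Df\|_{L^r(D)}\le N_j(t)\|\rho_{\alpha,\beta}f\|_{L^q(D)},\qquad j=0,1,
\end{equation}
where $P_D$ is the Helmholtz projection.

For $a=\beta=0$ we refer to Kobayashi and Kubo \cite{KK} and Farwig and Tsuda \cite{FT}. For $a>0$, weighted decay was studied by Bae and Roh \cite{BR} and pointwise space-time decay by Deuring \cite{D}. The closest work is that of Takahashi \cite{T}, who proved
\begin{equation}\label{old}
N_j(t)\le Ct^{-\frac32(\frac1q-\frac1r)-\frac j2+\frac\alpha4+\max\{\frac\alpha4,\frac\beta2\}+\varepsilon},\qquad t\ge1,
\end{equation}
for $\alpha,\beta>0$ in the Muckenhoupt range $\beta<1-1/q$, $\alpha+\beta<3(1-1/q)$. He needed the further conditions $\beta<1/3$, $\alpha+\beta<1$, $1/q-1/r<1/3$, and in general an upper bound on $r$ if $j=1$. He also gave an estimate with four weighted norms on the right, suited to the nonlinear problem. Asami \cite{As} recently extended the latter, for $\beta=0$, to time-dependent rigid motions, and treated $1\le\alpha<3$ with the loss $t^\alpha$.

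We determine the order of $N_j(t)$. The following is a special case of Theorem \ref{thmC}.

\begin{thm}\label{thm1}
Fix $a>0$. Let $1<q\le r\le\infty$, $q\neq\infty$, and let $\alpha,\beta\ge0$ satisfy $\beta<1-1/q$ and $\alpha+\beta<3(1-1/q)$. Then, for $t\ge1$,
\[
N_0(t)\asymp t^{-\frac32(\frac1q-\frac1r)+\frac12\max\{\alpha-\beta,0\}},\qquad
N_1(t)\asymp t^{-\frac12}N_0(t)+t^{-\frac3{2q}-\alpha-\beta}.
\]
\end{thm}

Thus the wake factor reduces the loss, and there is no loss in $N_0$ exactly when $\alpha\le\beta$. This answers the question in \cite[Remark 2.7]{T}. For $\alpha=\beta=0$ and $r>3$ we get $N_1(t)\asymp t^{-3/(2q)}$; the upper bound is known, see \cite{H20}. So the rate $t^{-\frac32(\frac1q-\frac1r)-\frac12}$ holds only for $r\le3$. For the Stokes semigroup this is due to Maremonti and Solonnikov \cite{MS}, see also \cite{H11}. For $a\neq0$ it disproves the conjecture that the range extends to $r\le6$, see Hishida \cite[Section 5]{H11} and \cite[Remark 7.6]{T}.

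We also improve the nonlinear results of \cite{T}. In the stability problem the loss $t^{\alpha+\beta/2}$ is replaced by the sharp one, $t^{\max\{\alpha-\beta,0\}/2}$. The range $\beta<1/3$, $\alpha+\beta<1$ becomes $\beta<2/3$, $\alpha+\beta<2$, and the smallness condition no longer depends on the weight. In the starting problem the weighted $L^r$ rate $t^{-\frac34+\frac3{2r}+\alpha+\frac\beta2+\varepsilon}$ becomes $t^{-1+\frac2r+\alpha}$ for $r<\infty$.

As in Iwashita \cite{I} and in \cite{KS,T}, we combine a decay estimate near the body with a cut-off of solutions in $\R^3$. The idea of deriving local decay from unweighted $L^q$-$L^r$ estimates appears in Hishida \cite{H20}. Two further steps give the optimal rates. First, we raise the local energy decay rate from $t^{-3/2}$ to $(\sqrt t+|a|t)^{-3}$. Second, we use this rate to bound the semigroup pointwise, through a convolution inequality similar to the 3G inequality of potential theory \cite{CFZ}. Weights enter only after that.

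Section 2 contains the notation and the main theorems. Section 3 collects estimates in $\R^3$, and Section 4 treats the decay near the boundary. The pointwise estimates are proved in Section 5, the weighted ones in Section 6, and the nonlinear results in Section 7.

\section{Main theorems}
\subsection{Notation}
We fix $a_0>0$ and let $|a|\le a_0$. Except in Theorems \ref{thm1} and \ref{thmE}, constants are independent of $a$. We write $X\asymp Y$ if $C^{-1}Y\le X\le CY$, and $c_\pm=\max\{\pm c,0\}$. The norm of $L^q(G)$ is $\|\cdot\|_{q,G}$, and $q'=q/(q-1)$. Functions on $D$ are extended by zero, and $G$ is omitted if it is $D$ or $\R^3$. We put $x'=(0,x_2,x_3)$ and $B_\ell=B_\ell(0)$. For $i=0,1$, the symbol $\partial^i$ stands for any spatial derivative of order $i$. We fix $R$ with $\R^3\setminus D\subset B_{R-1}$ and set $D_*=D\cap B_{R+2}$ and $\Omega=\{|x|>R+1\}$.

The Oseen operator is $A_a=-P_D(\Delta-a\partial_1)$ in the solenoidal space $L^q_\sigma(D)$, $1<q<\infty$, with domain $W^{2,q}\cap W^{1,q}_0\cap L^q_\sigma$. We write $T(t)=T_a(t)=e^{-tA_a}P_D$. Its adjoint is $T_{-a}(t)$. We use the known estimate
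\begin{equation}\label{known}
\|\nabla^jT(t)f\|_r\le Ct^{-\frac32(\frac1q-\frac1r)-\frac j2}\|f\|_q,\qquad 1<q\le r\le\infty,\quad q\ne\infty .
\end{equation}
It holds for $j=0$ and all $t>0$, and for $j=1$ if $r\le3$ or $t\le3$. See \cite{KS,ES}, or \cite[Theorems 2.4 and 2.5]{T} with $\alpha=\beta=0$; negative $a$ is covered by reflecting $D$.

Let $\rho$ be positive and continuous on $\R^3$. Then $\rho^q$ is in the Muckenhoupt class $\A_q$ if $\|\rho\|_{q,B}\|\rho^{-1}\|_{q',B}\le C|B|$ for all balls $B$. In that case $\rho^qdx$ is a doubling measure, and both the Hardy-Littlewood operator $g\mapsto g^*$ and $P_D$ are bounded for the norm $\|\rho\,\cdot\|_q$, see \cite[Chapter V]{St} and \cite{FS}. By \cite{KNP} and \cite[Theorem 2.3]{T},
\begin{equation}\label{Ap}
\rho_{\alpha,\beta}\in\A_q\iff -1<\beta<q-1,\quad -3<\alpha+\beta<3(q-1).
\end{equation}

Finally, for $x\in\R^3$ and $t\ge0$ we set
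\begin{gather*}
d(x,t)=\sqrt{1+t}+|x-ate_1|,\qquad \lambda(t)=1+|a|\sqrt t,\qquad K(x)=\sum_{n=0}^\infty d(x,n)^{-4},\\
\M g(x,t)=\sup_{\ell\ge\sqrt{1+t}}\frac1{|B_\ell|}\int_{B_\ell(x-ate_1)}|g(y)|\,dy .
\end{gather*}
We have $\|d(\cdot,t)^{-l}\|_p=C(1+t)^{-\frac l2+\frac3{2p}}$ if $lp>3$. Hence $\|K\|_p\le C$ for $3/2<p\le\infty$.

\subsection{Main theorems}
All our results rest on the following pointwise bounds.

\begin{thm}\label{thmA}
Let $1<q<\infty$, $t\ge1$ and $x\in D$.
\begin{enumerate}
\item If $f\in L^q(D)$, then $|T(t)f(x)|\le C\int_Dd(x-y,t)^{-3}|f(y)|\,dy$.
\item If $f\in L^q_\sigma(D)$, then
\[
|T(t)f(x)|\le C\M f(x,t),\qquad |\nabla T(t)f(x)|\le C\big(t^{-\frac12}+K(x)\big)\M f(x,t).
\]
\end{enumerate}
\end{thm}

Let $1<q\le r\le\infty$, $q\ne\infty$. For positive continuous functions $\rho_0,\rho_1$ on $\R^3$ we define
\[
N_j(t)=\sup_{0\ne f\in C_0^\infty(D)}\frac{\|\rho_1\nabla^jT(t)f\|_r}{\|\rho_0f\|_q},\qquad
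Q(t)=t^{-\frac32}\sup_{y\in\R^3}\|\rho_1\|_{r,B_{\sqrt t}(y+ate_1)}\|\rho_0^{-1}\|_{q',B_{\sqrt t}(y)} .
\]

\begin{thm}\label{thmB}
If $\rho_0^q\in\A_q$, then $N_0(t)\asymp Q(t)$ for $t\ge1$, the value $\infty$ being allowed.
\end{thm}

For the wake weights we allow any signs of $a,\alpha,\beta$. We put
\[
(\mu,\nu)=\begin{cases}(\alpha-\beta,\ \alpha+\beta)&\text{if }a\ge0,\\ (\alpha+\beta,\ \alpha-\beta)&\text{if }a<0,\end{cases}
\qquad Q_b(t)=t^{-\frac3{2q}-\frac{\alpha+\beta}2}\lambda(t)^{-\nu}.
\]

\begin{thm}\label{thmC}
Let $\rho_0=\rho_1=\rho_{\alpha,\beta}$ and $t\ge1$.
\begin{enumerate}
\item Suppose that
\begin{equation}\label{range}
-\frac1r<\beta<1-\frac1q,\qquad -\frac3r<\alpha+\beta<3\Big(1-\frac1q\Big),
\end{equation}
where equality is allowed in the two lower bounds if $r=\infty$. Then
\[
N_0(t)\asymp t^{-\frac32(\frac1q-\frac1r)}\lambda(t)^{\mu_++\nu_-},\qquad N_1(t)\asymp t^{-\frac12}N_0(t)+Q_b(t).
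\]
\item If $r=q$ and \eqref{range} fails, then $N_0(t)=\infty$.
\end{enumerate}
\end{thm}

In particular, for $a>0$ and $r=q$, $N_0$ is bounded on $[1,\infty)$ if and only if \eqref{range} holds and $|\alpha|\le\beta$. If $q<r$, some Muckenhoupt weights with negative exponents violate \eqref{range}. For those, Theorem \ref{thmB} still gives $N_0$, but we do not determine $N_1$.

We turn to the nonlinear problems. For small $a>0$ the steady solution satisfies
\begin{equation}\label{us}
|u_s|\le Ca^{\frac34}\rho_{-1,-\frac18},\qquad|\nabla u_s|\le Ca^{\frac34}\rho_{-\frac32,-\frac58},\qquad |u_s|\le C(a)\rho_{-1,-1},
\end{equation}
see \cite[Theorem 1.1]{Sh} and \cite[Proposition 2.11 and its proof]{T}. With $\dv(u\otimes v)=u\cdot\nabla v$ for solenoidal $u$, the perturbation $v=u-u_s$ with initial value $b\in L^3_\sigma(D)$ solves
\begin{equation}\label{veq}
v(t)=T(t)b-\int_0^tT(t-\tau)\dv F\,d\tau,\qquad F=v\otimes v+v\otimes u_s+u_s\otimes v .
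\end{equation}
In the starting problem the fluid is initially at rest and the body has velocity $-\psi(t)ae_1$. Here $\psi\in C^1(\R)$, $|\psi|\le1$, $\psi=0$ for $t\le0$ and $\psi=1$ for $t\ge1$. Then $w=u-\psi u_s$ solves
\begin{gather}
w(t)=-\int_0^tT(t-\tau)\big[\psi'u_s+\dv(F_0+F_1)\big]d\tau,\qquad F_0=\psi(\psi-1)(u_s+ae_1)\otimes u_s,\label{weq}\\
F_1=w\otimes w+\psi(w\otimes u_s+u_s\otimes w)+(\psi-1)ae_1\otimes w.\notag
\end{gather}
Put $[[v]]=\sup_{t>0}(\|v(t)\|_3+t^{1/2}\|v(t)\|_\infty+t^{1/2}\|\nabla v(t)\|_3)$. If $a$ and $\|b\|_3$ are small, \eqref{veq} has a solution with $[[v]]\le C\|b\|_3$. If $(1+\|\psi'\|_\infty)a^{1/4}$ is small, \eqref{weq} has a solution with $[[w]]\le C(1+\|\psi'\|_\infty)a^{1/4}$. See \cite{Sh,ES,GHS} and \cite[Section 8]{T}. The next two theorems apply to these solutions. We write $b^\sharp(x)=\|b\|_{3,B_1(x)}$ and $\rho=\rho_{\alpha,\beta}$ with $\alpha,\beta\ge0$.

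\begin{thm}\label{thmD}
There is $\varepsilon_0=\varepsilon_0(D)>0$ such that every solution of \eqref{veq} with $a^{3/4}+[[v]]<\varepsilon_0$ has the following properties for $t\ge1$.
\begin{enumerate}
\item $|v(x,t)|+\|\nabla v(t)\|_{3,B_{\sqrt t}(x)}\le C\M b^\sharp(x,t)$ for all $x$.
\item If $\beta<2/3$, $\alpha+\beta<2$, $3\le r\le\infty$ and $\rho b\in L^3(D)$, then
\begin{equation}\label{stab}
t^{\frac12-\frac3{2r}}\|\rho v(t)\|_r+t^{\frac12}\|\rho\nabla v(t)\|_3\le C\lambda(t)^{(\alpha-\beta)_+}\|\rho b\|_3,
\end{equation}
and the left side is $o(\lambda(t)^{(\alpha-\beta)_+})$ as $t\to\infty$.
\end{enumerate}
The bound is sharp: there is $c>0$ such that, for each $t\ge1$, the first term of \eqref{stab} is at least $c\lambda(t)^{(\alpha-\beta)_+}\|\rho b\|_3$ for some arbitrarily small $b\ne0$.
\end{thm}

\begin{thm}\label{thmE}
There is $\varepsilon_1=\varepsilon_1(D)>0$ such that every solution of \eqref{weq} with $a^{3/4}+[[w]]<\varepsilon_1$ satisfies, as $t\to\infty$,
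\begin{align*}
\|\rho w(t)\|_r&=O(t^{-1+\frac2r+\alpha})&&\text{if }2<r<\infty,\ \alpha<1-\tfrac2r,\ \beta<1-\tfrac1r,\\
\|\rho w(t)\|_\infty&=O(t^{-1+\alpha+\varepsilon})&&\text{if }\alpha,\beta<1,\ \varepsilon>0,\\
\|\rho\nabla w(t)\|_3&=O(t^{-\frac56+\alpha})&&\text{if }\alpha<\tfrac13,\ \beta<\tfrac23 .
\end{align*}
\end{thm}

We do not prove lower bounds for the starting problem.

\section{Estimates in $\R^3$}
Let $S_a(t)g(x)=(e^{t\Delta}g)(x-ate_1)$, and let $P$ be the Helmholtz projection in $\R^3$. The kernel $\Gamma(x,t)$ of $S_a(t)P$ is a symmetric matrix. It satisfies Oseen's classical estimate $|\nabla^l\Gamma(x,t)|\le C_l(\sqrt t+|x-ate_1|)^{-3-l}$, see \cite{So}. If $t\le1\le|x|$, then $1\le|x-ate_1|+a_0\sqrt t$. Therefore
\begin{equation}\label{Gamma}
|\nabla^l\Gamma(x,t)|\le C_l\,d(x,t)^{-3-l}\qquad\text{if }t\ge1\text{ or }|x|\ge1 .
\end{equation}
In the same region the kernel of $\nabla^lS_a(t)$ is bounded by $C_l(1+t)^{(1-l)/2}d(x,t)^{-4}$. Summing over dyadic shells, we get
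\begin{equation}\label{heat}
|\nabla^lS_a(t)g(x)|\le C_l(1+t)^{-\frac l2}\M g(x,t)\qquad\text{if }t\ge1\text{ or }\dist(x,\supp g)\ge1 .
\end{equation}

For $j=0,1$ we set
\[
\Phi_j^x(t)=d(x,t)^{-3-j},\qquad k(t)=d(0,t)^{-3},\qquad\vartheta_j(t)=1+t^{-\frac14-\frac j2}.
\]
We call $g\ge0$ on $[0,\infty)$ \emph{moderate} if $g(t)\le Cg(\tau)$ for $|t-\tau|\le1$. The functions $\Phi_j^x$ are moderate, uniformly in $x$. We define
\[
(g_1\star g_2)(t)=\sum_{n=0}^Ng_1(n)g_2(N-n),\qquad N=\lfloor t\rfloor .
\]
This product is commutative and associative. If $g_1,g_2$ are moderate, so is $g_1\star g_2$, and
\begin{equation}\label{star}
g_1(0)g_2(t)+g_1(t)g_2(0)+\int_0^t\vartheta_1(t-\tau)g_1(t-\tau)g_2(\tau)\,d\tau\le C(g_1\star g_2)(t).
\end{equation}

Let $m=\M g$. Enlarging a ball centered at $y-a\tau e_1$ to one centered at $x-ate_1$ gives
\begin{equation}\label{harnack}
m(y,\tau)\le\Big(1+\frac{\sqrt{1+t}+|x-y-a(t-\tau)e_1|}{\sqrt{1+\tau}}\Big)^3m(x,t),\qquad t,\tau\ge0.
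\end{equation}
So $m(y,\tau)\asymp m(x,t)$ whenever $1+\tau\asymp1+t$ and $|x-y-a(t-\tau)e_1|\le C\sqrt{1+t}$. In particular $m_0:=m(0,\cdot)$ is moderate.

\begin{lem}\label{lem3G}
Let $m=\M g$, $t\ge0$ and $N=\lfloor t\rfloor$. Then
\begin{align}
(\Phi_0^x\star m_0)(t)&\le Cm(x,t),\qquad\text{in particular}\quad k\star m_0\le Cm_0,\label{3G}\\
(\Phi_1^x\star m_0)(t)&\le C(1+t)^{-\frac12}m(x,t)+\sum_{0\le n\le N/2}\Phi_1^x(n)m_0(N-n),\label{3G1}\\
(\Phi_1^x\star m_0)(t)&\le C\big((1+t)^{-\frac12}+K(x)\big)m(x,t).\label{3G2}
\end{align}
\end{lem}
\begin{proof}
We may assume $t=N$. Put $L=\sqrt{1+N}$. By \eqref{harnack},
\[
m_0(N-n)\le C(1+N-n)^{-\frac32}\big(L+d(x,n)\big)^3m(x,N).
\]
Since $d(x,n)\ge\sqrt{1+n}$, it follows that
\[
\Phi_0^x(n)m_0(N-n)\le CL^3(1+n)^{-\frac32}(1+N-n)^{-\frac32}m(x,N).
\]
Summation gives \eqref{3G}. If $d(x,n)\ge L/2$, then $\Phi_1^x(n)\le2L^{-1}\Phi_0^x(n)$. For the other $n$ we have $n\le N/2$ and $m_0(N-n)\le Cm(x,N)$. This proves \eqref{3G1} and \eqref{3G2}.
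\end{proof}

We next compute the averages of $\rho=\rho_{\alpha,\beta}$. For $y\in\R^3$ choose a unit vector $\omega\perp e_1$, depending only on $y'$, with $y'=|y'|\omega$. For $\ell>0$ put $y^\ell=y+2\ell\omega$.

\begin{lem}\label{lemw}
\begin{enumerate}
\item Let $1\le p\le\infty$, $\beta>-1/p$ and $\alpha+\beta>-3/p$, with equality allowed if $p=\infty$. Then
\begin{equation}\label{avg}
\|\rho\|_{p,B_\ell(y)}\asymp\ell^{\frac3p}\rho(y^\ell)\asymp\|\rho\|_{p,B_{2\ell}(y)} .
\end{equation}
\item Assume \eqref{range} and $\rho_0=\rho_1=\rho$. For $t\ge1$ and $B=B_{\sqrt t}(-ate_1)$ we have
\begin{equation}\label{Q}
Q(t)\asymp t^{-\frac32(\frac1q-\frac1r)}\lambda(t)^{\mu_++\nu_-},\qquad
t^{-\frac32}\|\rho^{-1}\|_{q',B}\asymp\|\rho\|_{q,B}^{-1}\asymp Q_b(t).
\end{equation}
For $t\ge0$ and $j=0,1$ we have
\begin{equation}\label{dw}
\|\rho\,d(\cdot,t)^{-3-j}\|_r\le C(1+t)^{\frac12(-3-j+\frac3r+\alpha+\beta)}\lambda(t)^{\mu_+}.
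\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
1. From $|\nabla s|^2=2s/|x|$ and $|x'|^2=s(x)(|x|+x_1)\le2|x|s(x)$ we get $|\nabla\log\rho|\le C/|x'|$. Hence $\rho\asymp\rho(y^\ell)$ on $B_\ell(y^\ell)$ and at the points $y+\theta\ell\omega$, $1/2\le\theta\le4$. In particular $\rho(y^{2\ell})\asymp\rho(y^\ell)$. If $p<\infty$, then $\rho^p$ lies in some Muckenhoupt class by \eqref{Ap}. So it is doubling, and \eqref{avg} follows.

If $p=\infty$, only the upper bound remains. Write $\rho=(1+|x|)^{\alpha+\beta}\Theta^\beta$ with $\Theta=(1+s)/(1+|x|)\le2$. For $x\in B_\ell(y)$ the point $z=x+2\ell\omega\in B_\ell(y^\ell)$ satisfies $|z'|\ge\max\{|x'|,\ell\}$. Thus $|z|\ge|x|$ and $s(z)\ge s(x)$. If $|x|\ge\ell$, then $|z|\le3|x|$ and $\Theta(x)\le3\Theta(z)$. If $|x|<\ell$, then $|z|\le3\ell$ and $s(z)\ge\ell/6$, so $\Theta(z)\ge1/18$. In both cases $\rho(x)\le C\rho(z)\le C\rho(y^\ell)$.

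2. For $|z'|=\ell\ge1$ we have $s(z)\asymp\ell^2/(\ell+z_1)$ if $z_1\ge0$, and $s(z)\asymp|z|$ if $z_1\le0$. Therefore
\begin{equation}\label{line}
\rho(z)\asymp\ell^{\alpha+\beta}\Big(1+\frac{(z_1)_+}{\ell^2}\Big)^{\beta}\Big(1+\frac{(z_1)_+}\ell\Big)^{\alpha-\beta}\Big(1+\frac{(z_1)_-}\ell\Big)^{\alpha+\beta}.
\end{equation}
Applying \eqref{avg} to $\rho$ with $p=r$ and to $\rho^{-1}$ with $p=q'$, we find
\[
Q(t)\asymp t^{-\frac32(\frac1q-\frac1r)}\sup_{|z'|\ge2\sqrt t}\frac{\rho(z+ate_1)}{\rho(z)} .
\]
Replace $z_1$ by $z_1+at$ in \eqref{line}, with $\ell\ge2\sqrt t$. The first bracket changes by a bounded factor, since $|a|t\le a_0\ell^2$. Of the other two, the one with exponent $\mu$ is multiplied by a number in $[1,\lambda(t)]$, and the one with exponent $\nu$ is divided by such a number. So the supremum is at most $C\lambda(t)^{\mu_++\nu_-}$. For $\ell=2\sqrt t$, the choices $z_1=at,\,0,\,-at,\,-at/2$ give ratios comparable to $1,\,\lambda^\mu,\,\lambda^{-\nu},\,\lambda^{\mu-\nu}$. This proves the first part of \eqref{Q}. The second part follows directly from \eqref{avg} and \eqref{line}.

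The same two formulas give $\|\rho\|_{r,B_\ell(ate_1)}\le C\ell^{3/r+\alpha+\beta}\lambda(t)^{\mu_+}$ for $\ell\ge\sqrt{1+t}$. Since $3/r+\alpha+\beta<3$, summation over dyadic shells yields \eqref{dw}.
\end{proof}

\section{Decay estimates near the boundary}
Fix $\chi\in C_0^\infty(B_R)$ with $\chi=1$ on $B_{R-1}$. For a smooth solenoidal field $\phi$ we define
\[
E\phi(x)=\rot\Big(\chi(x)\int_0^1\theta\,\phi(\theta x)\times x\,d\theta\Big).
\]
By Poincar\'e's formula the integral is a vector potential of $\phi$. So $E\phi$ is solenoidal, is supported in $B_R$ and equals $\phi$ in $B_{R-1}$. Moreover $\|E\phi\|_{C^l}\le C\|\phi\|_{C^{l+1}(\overline{B_R})}$.

Let $\phi_0\in\bigcap_lH^l(\R^3)$ be solenoidal. Set
\[
\phi(t)=S_a(t)\phi_0,\qquad J(t)=\|\phi(t)\|_{C^3(\overline{B_R})},\qquad G=(\partial_t-\Delta+a\partial_1)E\phi .
\]
Since $\partial_t\phi=\Delta\phi-a\partial_1\phi$, we have $\|G(t)\|_\infty+\|E\phi(t)\|_{C^1}\le CJ(t)$. The field $\phi-E\phi$ is solenoidal, vanishes near $\partial D$, and solves $(\partial_t+A_a)(\phi-E\phi)=-P_DG$ in $L^2_\sigma(D)$. Duhamel's formula gives
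\begin{equation}\label{rep}
T(t)\phi_0-\phi(t)=-E\phi(t)+T(t)E\phi_0+\int_0^tT(t-\tau)G(\tau)\,d\tau\qquad\text{in }D.
\end{equation}
If $\phi_0=Pg$, then $T(t)\phi_0=T(t)g$, because $Pg-g$ is a gradient.

\begin{prop}\label{led}
For $t\ge1$, $i=0,1$ and $h\in C_0^\infty(D_*)$,
\[
\|T(t)\partial^ih\|_{W^{1,\infty}(D_*)}\le Ck(t)\|h\|_1 .
\]
\end{prop}
\begin{proof}
Let $\|h\|_1\le1$. By \eqref{known} and the semigroup property, $\|T_{\pm a}(t)f\|_{W^{1,\infty}}\le Ct^{-3/4}\|f\|_2$ for $t\ge1/2$. Duality and composition give
\begin{equation}\label{crude}
\|T(t)\partial^ih\|_2\le Ct^{-\frac34},\qquad\|T(t)\partial^ih\|_{W^{1,\infty}}\le Ct^{-\frac32},\qquad t\ge1 .
\end{equation}
Let $\eta(t)$ be the supremum of $\|T_{\pm a}(\tau)f\|_{W^{1,\infty}(D_*)}$ over both signs, all $\tau\ge t$, and all $f$ with $|f|\le1$ that vanish outside $D_*$. It is nonincreasing. By \eqref{crude} and by \eqref{known} with $q=6$, we have $\eta(t)\le Ct^{-3/4}(1+t)^{-3/4}$. Thus $\eta$ is integrable. From \eqref{rep}, for either sign of $a$,
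\begin{equation}\label{loc}
\|T(t)\phi_0-\phi(t)\|_{W^{1,\infty}(D_*)}\le C\Big(J(t)+\eta(t)J(0)+\int_0^t\eta(t-\tau)J(\tau)\,d\tau\Big).
\end{equation}

Fix $t\ge2$ and write $u=T(t)\partial^ih=u_0+g$, where $u_0=1_{D_*}u$. Let $\phi(\tau)=S_a(\tau)Pg$. By \eqref{Gamma} and \eqref{crude},
\begin{equation}\label{early}
J(\tau)\le C\|d(\cdot,\tau)^{-3}\|_2\|g\|_2\le C(1+\tau)^{-\frac34}t^{-\frac34},\qquad\tau\ge0.
\end{equation}
Approximating $g$ in $L^2$ by fields in $C_0^\infty(\Omega)$, we see that \eqref{loc} holds for this $\phi$. We claim that also
\begin{equation}\label{late}
\|\phi(\tau)\|_{C^3(\overline{B_{R+2}})}\le Ck(t),\qquad t/2\le\tau\le t .
\end{equation}
Fix such a $\tau$, a point $|x|\le R+2$, a unit vector $\xi$ and a multi-index $|\gamma|\le3$. The field $\phi^*_0(y)=(\partial^\gamma\Gamma)(x-y,\tau)\xi$ is solenoidal and lies in every $H^l$, and
\[
S_{-a}(\sigma)\phi_0^*(y)=(\partial^\gamma\Gamma)(x-y,\tau+\sigma)\xi .
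\]
By \eqref{Gamma}, the norm of this field in $C^3(\overline{B_{R+2}})$ is at most $Ck(t)$ for all $\sigma\ge0$. Since $\eta$ is integrable, \eqref{loc} for $-a$ gives $\|T_{-a}(t)\phi_0^*\|_{W^{1,\infty}(D_*)}\le Ck(t)$. Now
\[
\xi\cdot\partial^\gamma\phi(x,\tau)=(g,\phi_0^*)=(-1)^i\big(h,\partial^iT_{-a}(t)\phi_0^*\big)-(u_0,\phi_0^*),
\]
and both terms are $O(k(t))$. This proves \eqref{late}.

We have $T(2t)\partial^ih=T(t)u_0+T(t)g$ and $\|u_0\|_\infty\le Ct^{-3/2}$. Use \eqref{loc}, with \eqref{early} for $\tau<t/2$ and \eqref{late} for $\tau\ge t/2$. The result is
\begin{equation}\label{boot}
\|T(2t)\partial^ih\|_{W^{1,\infty}(D_*)}\le Ck(t)+Ct^{-\frac12}\eta(t/2),\qquad t\ge2 .
\end{equation}
The right side is nonincreasing, and the same bound holds for $-a$. Taking $i=0$, we obtain by density $\eta(2t)\le Ck(t)+Ct^{-1/2}\eta(t/2)$. Since $k(t/2)\le64k(2t)$, there is $t_0\ge2$, independent of $a$, such that
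\[
\frac{\eta(2t)}{k(2t)}\le C+\frac12\,\frac{\eta(t/2)}{k(t/2)},\qquad t\ge t_0 .
\]
The quotient $\eta/k$ is bounded on $[1,2t_0]$, hence on $[1,\infty)$ by iteration. The assertion now follows from \eqref{boot} for $t\ge4$, and from \eqref{crude} for $1\le t\le4$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}
\begin{lem}\label{lemfar}
Let $x\in D$, $t>0$ and $j=0,1$.
\begin{enumerate}
\item If $h$ is bounded and supported in $B_R$, then $|\nabla^jT(t)h(x)|\le C\vartheta_j(t)(\Phi_j^x\star k)(t)\|h\|_\infty$.
\item Let $\phi$ be as in \eqref{rep}, and let $J\le\bar J$ with $\bar J$ moderate. Then
\begin{equation}\label{far}
|\nabla^j(T(t)\phi_0-\phi(t))(x)|\le C\vartheta_j(t)(\Phi_j^x\star k\star\bar J)(t).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
At any point $x$, assertion 1 implies assertion 2 by \eqref{rep} and \eqref{star}. For $x\in D_*$ we have $\Phi_j^x(0)\ge c$, so assertion 1 follows from Proposition \ref{led} if $t\ge1$, and from \eqref{known} with $q=6$ if $t\le1$. This argument also shows that, for $x\in D_*$, \eqref{far} holds with $k$ in place of $\Phi_j^x\star k$.

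It remains to prove assertion 1 in $\Omega$. Let $g\in C_0^\infty(\Omega)$. We apply the last remark to $T_{-a}$ and $\phi_0=P\partial^jg$. By \eqref{Gamma} we may take $\bar J(\tau)=C\int\Phi_j^x(\tau)|g(x)|\,dx$. Hence
\[
|(\partial^jT_a(t)h,g)|=|(h,T_{-a}(t)\partial^jg)|\le C\vartheta_0(t)\|h\|_1\int(k\star\Phi_j^x)(t)|g(x)|\,dx .
\]
Since $g$ is arbitrary and $\vartheta_0\le2\vartheta_j$, the assertion follows.
\end{proof}

We now estimate the remainder $\RR(t)=T(t)-S_a(t)P$ by the kernels
\[
H_{ji}(x,y,t)=(\Phi_j^x\star k\star\Phi_i^{-y})(t),\qquad i,j\in\{0,1\}.
\]

\begin{prop}\label{kernel}
Let $f\in C_0^\infty(D)$ and $x\in D$. If $t\ge1$, or if $t>0$ and $\dist(x,\supp f)>2R+2$, then
\[
|\nabla^j\RR(t)\partial^if(x)|\le C\vartheta_{\max\{i,j\}}(t)\int_DH_{ji}(x,y,t)|f(y)|\,dy .
\]
\end{prop}
\begin{proof}
If $\supp f\subset\Omega$, the estimate holds for all $x\in D$ and $t>0$. Indeed, by \eqref{Gamma} we can use \eqref{far} with $\phi_0=P\partial^if$ and $\bar J(\tau)=C\int\Phi_i^{-y}(\tau)|f(y)|\,dy$. The adjoint of $\RR(t)$ is the remainder for $-a$, and replacing $a$ by $-a$ turns $H_{ij}(y,x,t)$ into $H_{ji}(x,y,t)$. By duality, the estimate therefore holds for all $f$ and $t>0$ if $x\in\Omega$. One of these two cases occurs whenever $\dist(x,\supp f)>2R+2$.

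There remains the case $t\ge1$, $|x|\le R+1$. By a partition of unity we may assume $\supp f\subset D_*$. Then $H_{ji}(x,y,t)\ge ck(t)$ on $\supp f$, and Proposition \ref{led} and \eqref{Gamma} give the result.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thmA}.}
By density we may take $f\in C_0^\infty(D)$, solenoidal in assertion 2. We have $d(x-y,t)^{-3}\asymp\M1_{B_1(y)}(x,t)$. So \eqref{3G}, used twice, gives $H_{00}(x,y,t)\le Cd(x-y,t)^{-3}$. Assertion 1 follows from Proposition \ref{kernel} and \eqref{Gamma}.

Let $f$ be solenoidal and $m=\M f$. Take $\zeta\in C_0^\infty(B_{R+2})$ with $0\le\zeta\le1$ and $\zeta=1$ near $\overline{B_{R+1}}$, and put $g=(1-\zeta)f$. Then
\begin{equation}\label{split}
T(t)f=S_a(t)f+\RR(t)g+\RR(t)(\zeta f).
\end{equation}
The ball $B_{R+2}$ lies in the ball of radius $(R+3)d(0,\tau)$ about $-a\tau e_1$. Hence
\begin{equation}\label{near}
\int\Phi_0^{-y}(\tau)|\zeta f|\,dy\le Ck(\tau)\|f\|_{1,D_*}\le Cm_0(\tau).
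\end{equation}
Since $Pf=f$, we have
\[
S_a(\tau)Pg=S_a(\tau)g+S_a(\tau)(I-P)(\zeta f).
\]
The first term on the right is bounded in $C^3(\overline{B_R})$ by $Cm_0(\tau)$, by \eqref{heat}. The second is bounded there by $Ck(\tau)\|f\|_{1,D_*}$. For $\tau\ge1$ this follows from \eqref{Gamma}, which holds for the heat kernel too. For $\tau\le1$ we write $(I-P)(\zeta f)=\nabla\Delta^{-1}(f\cdot\nabla\zeta)$. Here $f\cdot\nabla\zeta$ is supported in $\Omega$, and the kernel of $S_a(\tau)\nabla\Delta^{-1}$ has uniformly bounded derivatives outside $B_1$.

So \eqref{far} applies to $\phi_0=Pg$ with $\bar J=Cm_0$. In view of \eqref{3G},
\begin{equation}\label{Rg}
|\nabla^j\RR(t)g(x)|\le C\vartheta_j(t)(\Phi_j^x\star m_0)(t),\qquad t>0 .
\end{equation}
By Proposition \ref{kernel} and \eqref{near}, $\RR(t)(\zeta f)$ obeys the same bound if $t\ge1$ or $|x|>3R+4$. With \eqref{heat} we arrive at
\begin{equation}\label{point}
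|\nabla^jT(t)f(x)|\le Ct^{-\frac j2}m(x,t)+C(\Phi_j^x\star m_0)(t),\qquad t\ge1 .
\end{equation}
This extends to $f\in L^q_\sigma(D)$, and Lemma \ref{lem3G} completes the proof. \qed

\section{Proof of Theorems \ref{thmB} and \ref{thmC}}
The lower bounds come from the following test fields.

\begin{lem}\label{test}
There are $c,\delta\in(0,1)$ and $\Lambda,R_0>R$ with the following property. For every $t\ge1$ and $x_0\in\R^3$ there is a solenoidal $f\in C_0^\infty(D)$ with $|f|\le1$ and $\supp f\subset B_{\Lambda\sqrt t}(x_0-ate_1)$ such that, for $x\in B_{\delta\sqrt t}(x_0)$,
\[
|T(t)f(x)|\ge c\quad\text{if }|x|\ge R_0,\qquad|\nabla T(t)f(x)|\ge ct^{-\frac12}\quad\text{if }|x'|\ge R_0\sqrt t .
\]
\end{lem}
\begin{proof}
Take a solenoidal $f_0\in C_0^\infty(\R^3)$, $f_0\ne0$, with $|f_0|\le1$. The function $|e^\Delta f_0|^2|\nabla e^\Delta f_0|^2$ is real analytic and not identically zero, so it is positive on a dense set. After a translation we may thus assume that $\supp f_0\subset B_\Lambda\cap\{y_2>R\}$ and that $|e^\Delta f_0|,|\nabla e^\Delta f_0|\ge2c$ on $B_\delta$. Let $O$ be a rotation about the $x_1$-axis with $x_0'=|x_0'|Oe_2$, and put
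\[
f(y)=Of_0\big(O^{-1}(y-x_0+ate_1)/\sqrt t\,\big).
\]
Then $|\nabla^jS_a(t)f|\ge2ct^{-j/2}$ on $B_{\delta\sqrt t}(x_0)$. On $\supp f$ we have $|y'|>R\sqrt t$. Hence $\supp f\subset D$, and $\int\Phi_0^{-y}(\tau)|f|\,dy\le C$ for all $\tau$. Since $\sum_nk(n)\le C$, Proposition \ref{kernel} gives
\[
|\nabla^j\RR(t)f(x)|\le C\sum_{n\ge0}\Phi_j^x(n)\le C|x'|^{-j}\sum_{n\ge0}\Phi_0^x(n).
\]
By dominated convergence the last sum tends to $0$ as $|x|\to\infty$, uniformly in $|a|\le a_0$. It suffices to choose $R_0$ large.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thmB}.}
Let $B=B_{\sqrt t}(y)$ and $B'=B+ate_1$. For $x\in B'$ we have
\begin{equation}\label{ball}
\M g(x,t)\le C\inf_Bg^*\le Ct^{-\frac32}\|\rho_0^{-1}\|_{q',B}\|\rho_0g^*\|_{q,B}.
\end{equation}
So $\|\rho_1\M g(\cdot,t)\|_{r,B'}\le CQ(t)\|\rho_0g^*\|_{q,B}$. We cover $\R^3$ by such balls with bounded overlap. As $q\le r$, we obtain
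\begin{equation}\label{Mw}
\|\rho_1\M g(\cdot,t)\|_r\le CQ(t)\|\rho_0g^*\|_q\le CQ(t)\|\rho_0g\|_q .
\end{equation}
Taking $g=P_Df$ and using Theorem \ref{thmA}, we get $N_0\le CQ$.

For the converse, let $B''$ be the ball concentric with $B'$ of radius $(2R_0+2)\sqrt t$. If $B'$ meets $B_{R_0}$, then $B''\supset B_{R_0+1}$. Since $\rho_1$ is positive and continuous, in every case $\|\rho_1\|_{r,B'}\le C\|\rho_1\|_{r,B''\setminus B_{R_0}}$. Cover $B''$ by a bounded number of balls $B_{\delta\sqrt t}(x_0)$ with $x_0\in B''$. The corresponding test fields are supported in a fixed multiple of $B$. By doubling and the $\A_q$ condition,
\[
\|\rho_1\|_{r,B'}\le CN_0(t)\|\rho_0\|_{q,B}\le CN_0(t)\,t^{\frac32}\|\rho_0^{-1}\|_{q',B}^{-1}.
\]
Thus $Q\le CN_0$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thmC}.}
Write $\rho=\rho_{\alpha,\beta}$. The formula for $N_0$ follows from Theorem \ref{thmB}, \eqref{Ap} and \eqref{Q}.

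\emph{Upper bound for $N_1$.} Let $\|\rho f\|_q=1$ and $m=\M P_Df$. By \eqref{ball} and \eqref{Q}, $m_0(\tau)\le CQ_b(t)$ for $\tau\asymp t$, $\tau\ge1$. So \eqref{point}, \eqref{3G1}, \eqref{Mw} and \eqref{dw} give
\[
\|\rho\nabla T(t)f\|_r\le Ct^{-\frac12}Q(t)+CQ_b(t)\sum_{0\le n\le t/2}(1+n)^{-\frac32}Z(\sqrt{1+n}),
\]
where $Z(\ell)=\ell^{-1+\frac3r+\alpha+\beta}(1+|a|\ell)^{\mu_+}$. The function $\log Z$ is convex in $\log\ell$, so the sum is at most $C(1+Z(\sqrt t))$. Finally,
\[
Q_b(t)Z(\sqrt t)=t^{-\frac32(\frac1q-\frac1r)-\frac12}\lambda(t)^{\mu_+-\nu}\le Ct^{-\frac12}Q(t).
\]

\emph{Lower bound for $N_1$.} Let $B,B'$ be as in the previous proof. Apply Lemma \ref{test} at a point $x_0$ with $|x_0'|\ge(R_0+1)\sqrt t$, at distance $(R_0+1)\sqrt t$ from the center of $B'$. The doubling property in \eqref{avg}, for $p=r$ and $p=q$, gives
\[
t^{-\frac12}\|\rho\|_{r,B'}\le CN_1(t)\|\rho\|_{q,B}.
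\]
Hence $t^{-1/2}Q\le CN_1$. For bounded $t$ this implies $Q_b\le CN_1$ as well.

If $\delta\sqrt t\ge R_0+1$, we apply Lemma \ref{test} with $x_0=0$. Then $|T(t)f|\ge c$ on $B_{R_0+1}\setminus B_{R_0}$, while $T(t)f$ vanishes on $\partial D$. By Poincar\'e's inequality in $D\cap B_{R_0+1}$ and by \eqref{Q},
\[
1\le C\|\rho\nabla T(t)f\|_r\le CN_1(t)\|\rho\|_{q,B_{\Lambda\sqrt t}(-ate_1)}\le CN_1(t)/Q_b(t).
\]

\emph{Assertion 2.} Fix $t$ and suppose $N_0(t)<\infty$ with $r=q$. We have
\[
H_{00}(x,y,t)\le C(t)(1+|x|)^{-3}(1+|y|)^{-3},\qquad\Gamma_{11}(z,t)=\frac{3z_1^2-|z|^2}{4\pi|z|^5}+O(|z|^{-4})\quad(|z|\to\infty).
\]
Let $G_1=B_\ell\setminus\overline{B_{R'}}$ and $G_2=B_\ell(10\ell e_2)$, where $R'$ is large and fixed and $\ell\to\infty$. If $\varphi\ge0$ is supported in one of these sets, Proposition \ref{kernel} gives $|T(t)(\varphi e_1)|\ge c\ell^{-3}\int\varphi$ on the other. Optimizing over $\varphi$, we get
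\[
\|\rho\|_{q,G_1}\|\rho^{-1}\|_{q',G_2}+\|\rho\|_{q,G_2}\|\rho^{-1}\|_{q',G_1}\le C\ell^3 .
\]
On $G_2$ we have $\rho\asymp\ell^{\alpha+\beta}$. Hence $\ell^{-3}\int_{G_1}(\ell^{-\alpha-\beta}\rho)^p\,dx\le C$ for $p=q$ and $p=-q'$. Rescaling and Fatou's lemma show that $(|x|^\alpha s(x)^\beta)^p$ is integrable over $B_1$. So $\beta p>-1$ and $(\alpha+\beta)p>-3$ for both values of $p$, which is \eqref{range}. \qed

\begin{rmk}
Two of the four terms in \cite[Theorem 1.1(2)]{T} can be dropped, together with the smallness of $\alpha,\beta$. Let $a,\alpha,\beta\ge0$, let $1<q_i\le r$, $q_i\ne\infty$ and $\beta<1-1/q_i$ for $i=1,2$, and let $\alpha+\beta<3(1-1/q_1)$. If $j=1$, assume $3/r\ge1-\alpha-\beta$. Then for $t\ge1$,
\[
t^{\frac j2}\|\rho_{\alpha,\beta}\nabla^jT(t)f\|_r\le Ct^{-\frac32(\frac1{q_1}-\frac1r)}\|\rho_{\alpha,\beta}f\|_{q_1}+Ct^{-\frac32(\frac1{q_2}-\frac1r)+\alpha}\|\rho_{0,\beta}f\|_{q_2}.
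\]
Indeed, $s$ is nonincreasing in $x_1$, so $\rho_{\alpha,\beta}(z+ate_1)\le C\rho_{\alpha,\beta}(z)+Ct^\alpha\rho_{0,\beta}(z)$. Applying \eqref{Mw} and \eqref{Q} with zero drift to each term, we bound $\|\rho_{\alpha,\beta}\,m(\cdot,t)\|_r$ by the right side. For $j=1$ there remains the term $t^{1/2}(1+Z(\sqrt t))\sup_{\tau\asymp t}m_0(\tau)$. In its first summand we estimate $m_0$ by means of $Q_b$ for $(q_1,\rho_{\alpha,\beta})$, and in its second by means of $Q_b$ for $(q_2,\rho_{0,\beta})$.
\end{rmk}

\section{Proof of Theorems \ref{thmD} and \ref{thmE}}
In this section $a_0=1$, $R_1=2R+4$, and
\[
[f](x)=\|f\|_{6,B_1(x)},\qquad U=\rho_{-1,-\frac18},\qquad V(y,\tau)=(1+\tau)^{-\frac12}+U(y).
\]
For functions of $\xi=|x|$ and $s=s(x)\in[0,2\xi]$, the volume element is $2\pi\xi\,ds\,d\xi$. It follows that $U\in L^{11/4}\cap L^\infty$ and $\rho_{-3/2,-5/8}\in L^{10/7}\cap L^\infty$. We also note that $\M f\le C\M f^\sharp$.

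\begin{lem}\label{lemlin}
For $f\in L^3_\sigma(D)$, $t>0$, $j=0,1$ and $p\in\{6,\infty\}$,
\[
\|\nabla^jT(t)f\|_{p,B_1(x)}\le C\big(1+t^{-\frac{1+j}2+\frac3{2p}}\big)\M f^\sharp(x,t).
\]
\end{lem}
\begin{proof}
For $t\ge1$ this follows from Theorem \ref{thmA}. Let $t\le1$ and use \eqref{split}. For $S_a(t)f$, we estimate the part of $f$ in $B_2(x)$ by the $L^3$-$L^p$ estimate of the heat semigroup, and the rest by \eqref{heat}. For $\RR(t)g$ we use \eqref{Rg} and Lemma \ref{lem3G}. The same bound applies to $\RR(t)(\zeta f)$ if $|x|>3R+5$. Otherwise we use \eqref{known} and its analogue in $\R^3$, together with $\|\zeta f\|_3\le C\M f^\sharp(x,t)$.
\end{proof}

By duality and \eqref{known}, $T(\sigma)\dv$ extends to $L^6$, and for $\sigma\le1$,
\begin{equation}\label{diag}
\sigma^{\frac12}\|T(\sigma)\dv F\|_6+\sigma^{\frac34}\|T(\sigma)\dv F\|_\infty+\sigma\|\nabla T(\sigma)\dv F\|_6\le C\|F\|_6 .
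\end{equation}
If $\sigma\ge1$ or $\dist(x,\supp F)>2R+2$, then Proposition \ref{kernel}, \eqref{Gamma} and density give
\begin{equation}\label{off}
|\nabla^jT(\sigma)\dv F(x)|\le C\vartheta_1(\sigma)\int\big\{d(x-y,\sigma)^{-4-j}+H_{j1}(x,y,\sigma)\big\}|F(y)|\,dy .
\end{equation}

\begin{lem}\label{lemduh}
Let $m=\M g$, and suppose that $F(\tau)\in L^6(D)$ satisfies
\begin{equation}\label{Fhyp}
[F(\tau)](y)\le\vartheta_1(\tau)m(y,\tau),\qquad\|F(\tau)\|_{1,B_1(y)}\le\vartheta_0(\tau)V(y,\tau)m(y,\tau)
\end{equation}
for all $y$ and $\tau>0$. Then, for all $x$ and $t>0$,
\begin{align}
I(x,t):=\int_0^t\vartheta_1(t-\tau)\int d(x-y,t-\tau)^{-4}|F|\,dy\,d\tau&\le Cm(x,t),\label{I1}\\
\int_0^t\vartheta_1(t-\tau)\int H_{j1}(x,y,t-\tau)|F|\,dy\,d\tau&\le C(\Phi_j^x\star m_0)(t).\label{I2}
\end{align}
Moreover, $W(t)=\int_0^tT(t-\tau)\dv F\,d\tau$ satisfies
\begin{equation}\label{I3}
[W(t)](x)\le C\vartheta_0(t)m(x,t),\qquad|W(x,t)|\le C(1+t^{-\frac12})m(x,t).
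\end{equation}
\end{lem}
\begin{proof}
Let $L=\sqrt{1+t}$, $\ell\ge L$, $\tau\le t$ and $B=B_\ell(x-a(t-\tau)e_1)$. Let $g_1$ be the restriction of $g$ to $B_{2\ell}(x-ate_1)$. Then $\|g_1\|_1\le C\ell^3m(x,t)$, and for $y\in B$,
\[
m(y,\tau)\le8m(x,t)+C\int d(y-z,\tau)^{-3}|g_1(z)|\,dz .
\]
By Young's inequality, $\|m(\cdot,\tau)\|_{p',B}\le C\ell^3(1+\tau)^{-3/(2p)}m(x,t)$ for $1<p<\infty$. We apply H\"older's inequality, with $p=12$ for the first term of $V$ and $p=3$ for $U$. This gives
\[
\ell^{-4}\int_BV(y,\tau)m(y,\tau)\,dy\le C\ell^{-\frac34}(1+\tau)^{-\frac58}m(x,t).
\]
Summation over $\ell=2^nL$ controls the region $d(x-y,t-\tau)\ge L/2$. In the remaining region we have $\tau\ge t/2$ and $m(y,\tau)\le Cm(x,t)$, and there we use $U\in L^{11/4}$. Altogether,
\begin{multline*}
\int d(x-y,t-\tau)^{-4}V(y,\tau)m(y,\tau)\,dy\\
\le C\big\{L^{-\frac34}(1+\tau)^{-\frac58}+L^{-1}(1+t-\tau)^{-\frac12}+(1+t-\tau)^{-\frac{23}{22}}\big\}m(x,t).
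\end{multline*}
The integral of the braces against $\vartheta_1(t-\tau)\vartheta_0(\tau)\,d\tau$ over $(0,t)$ is bounded uniformly in $t$. Since $d$ changes by a bounded factor on unit balls, \eqref{Fhyp} yields \eqref{I1}.

Next, $H_{j1}(x,y,\sigma)\le C\sum_{n\le\sigma}(\Phi_j^x\star k)(n)\,d(-y,\sigma-n)^{-4}$, and $\vartheta_1$ is decreasing. So the left side of \eqref{I2} is at most $C\sum_{n\le t}(\Phi_j^x\star k)(n)I(0,t-n)$. Now \eqref{I1} and \eqref{3G} give \eqref{I2}.

For \eqref{I3}, consider first the part of $F$ with $t-\tau<1$ and $y\in B_{R_1}(x)$. By \eqref{diag} it contributes at most
\[
Cm(x,t)\int_{(t-1)_+}^t(t-\tau)^{-\theta}\vartheta_1(\tau)\,d\tau\le C(1+t^{\frac14-\theta})m(x,t),
\]
with $\theta=1/2$ in $L^6$ and $\theta=3/4$ in $L^\infty$. The rest of $F$ contributes at most $Cm(x,t)$, by \eqref{off}, \eqref{I1}, \eqref{I2} and \eqref{3G}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thmD}.}
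Put $\varepsilon=a^{3/4}+[[v]]$ and $m=\M(b^\sharp+\delta)=\M b^\sharp+\delta$, where $\delta>0$. No constant below depends on $\delta$, and we let $\delta\to0$ after the first two steps.

\emph{The velocity.} Since $\|v(t)\|_6\le\varepsilon t^{-1/4}$ and $m\ge\delta$, the number
\[
X=\sup_{x,t}\frac{[v(t)](x)}{\vartheta_0(t)m(x,t)}
\]
is finite. We have $|v|\le\varepsilon\tau^{-1/2}$, $\|v(\tau)\|_{6/5,B_1(y)}\le C\varepsilon(1+\tau)^{-1/2}$ and $|u_s|\le C\varepsilon U$. So $F$ in \eqref{veq} satisfies \eqref{Fhyp} up to the factor $C\varepsilon X$. Lemmas \ref{lemlin} and \ref{lemduh} give $X\le C+C\varepsilon X$. Hence $X\le C$ if $\varepsilon_0$ is small, and the same lemmas give
\begin{equation}\label{vpoint}
|v-T(t)b|\le C\varepsilon(1+t^{-\frac12})m,\qquad|v|\le C(1+t^{-\frac12})m .
\end{equation}

\emph{The gradient.} The number
\[
Y=\sup_{x,t}\frac{\|\nabla v(t)\|_{3,B_{\sqrt{1+t}}(x)}}{(1+t^{-1})m(x,t)}
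\]
is finite too. Fix $(x_0,t)$, and put $L=\sqrt{1+t}$, $B=B_L(x_0)$ and $m_*=(1+t^{-1})m(x_0,t)$. Theorem \ref{thmA} with $K\in L^3$ for $t\ge1$, and Lemma \ref{lemlin} for $t\le1$, show that $\|\nabla T(t)b\|_{3,B}\le Cm_*$. Take $\zeta_0\in C_0^\infty(\R^3)$ with $0\le\zeta_0\le1$ and $\zeta_0=1$ on $B_{R_1+3}$. Define
\[
\zeta(y,\tau)=\zeta_0\big((y-x_0+a(t-\tau)e_1)/L\big)\quad(\tau>t/2),\qquad\zeta(y,\tau)=0\quad(\tau\le t/2),
\]
and split $F=(1-\zeta)F+\zeta F$ in \eqref{veq}.

For $x\in B$ we have $d(x-y,t-\tau)\ge L/2$ wherever $\zeta\ne1$. Estimate \eqref{off} applies to all of $(1-\zeta)F$ except the part with $t-1<\tau\le t/2$ and $y\in B_{R_1+2}(x_0)$. That part occurs only if $t<2$, and by \eqref{diag} it contributes at most $Cm_*$ to $\|\nabla v(t)\|_{3,B}$. By \eqref{I1}, \eqref{I2} and \eqref{3G2}, the remaining part contributes at most $C(L^{-1}+K(x))m(x,t)$ to $|\nabla v(x,t)|$. The norm of this in $L^3(B)$ is at most $Cm_*$.

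For the other term we write
\[
\dv(\zeta F)=\zeta\,v\cdot\nabla v+\zeta\,u_s\cdot\nabla v+\zeta\,v\cdot\nabla u_s+\nabla\zeta\cdot F .
\]
On $\supp\zeta(\cdot,\tau)$ we have $|v|\le Cm_*$, by \eqref{vpoint} and \eqref{harnack}. On the same set, the $L^3$ norms of $\nabla v$ and $F$ are at most $CYm_*$ and $Cm_*$. We use \eqref{us} and $\|\nabla T(\sigma)h\|_3\le C\sigma^{-3/(2p)}\|h\|_p$, where $\sigma=t-\tau$. We take $p=3$ for all four terms, and also $p=33/23$ for the second and $p=10/7$ for the third. Then
\begin{align*}
\|\nabla T(\sigma)\dv(\zeta F)\|_3\le{}&C\varepsilon Ym_*\big\{(\sigma t)^{-\frac12}+\min(\sigma^{-\frac12},\sigma^{-\frac{23}{22}})\big\}\\
&+Cm_*\big\{\min(\sigma^{-\frac12},\sigma^{-\frac{21}{20}})+\sigma^{-\frac12}L^{-1}\big\}.
\end{align*}
Integration over $0<\sigma<t/2$ yields $Y\le C+C\varepsilon Y$. So $Y\le C$, and assertion 1 is proved.

\emph{Weighted estimates.} Now $m=\M b^\sharp$. For balls $B$ of radius $\sqrt t$, \eqref{avg} gives $\|\rho\|_{\infty,B}\asymp t^{-1/2}\|\rho\|_{3,B}$. Summing over a covering by such balls, we deduce from assertion 1 that
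\begin{equation}\label{vw}
\|\rho v(t)\|_r\le C\|\rho\,m(\cdot,t)\|_r,\qquad\|\rho\nabla v(t)\|_3\le Ct^{-\frac12}\|\rho\,m(\cdot,t)\|_3,\qquad t\ge1.
\end{equation}
By Fubini's theorem, $\|\rho b^\sharp\|_3\le C\|\rho b\|_3$. So \eqref{Mw} and \eqref{Q} with $q=3$ give \eqref{stab}. If $g$ is bounded with compact support, then $\M g\le C(g)d^{-3}$. By \eqref{dw} and $\alpha+\beta<2$, this implies $\|\rho\M g(\cdot,t)\|_r=o(Q(t))$. By \eqref{Mw} and density, the same holds for $g=b^\sharp$.

Finally, let $b=\theta f$, with $f$ from Lemma \ref{test} and $\theta>0$ small. Then $m\le C\theta$. If $\varepsilon_0$ is small, \eqref{vpoint} gives $|v(t)|\ge c\theta/2$ on $B_{\delta\sqrt t}(x_0)\setminus B_{R_0}$, with $c,\delta,R_0$ as in that lemma. The proof of $Q\le CN_0$ in Section 6 therefore applies to these solutions, and it shows the sharpness. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thmE}.}
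Let $g=\rho_{-1,-\theta}$ with $0<\theta<1$. It is decreasing in $|x'|$, so \eqref{avg} with $p=1$ gives
\begin{equation}\label{Mg}
\M g(x,t)\asymp g\big((x-ate_1)^{L}\big),\qquad L=\sqrt{1+t}.
\end{equation}
In particular $\M g(\cdot,t)\asymp g$ for $t\le1$. Put $m=\M g+\delta$ and $\varepsilon=a^{3/4}+[[w]]$. By $C'$ we denote constants that may depend on $a$, $\psi$ and the exponents.

The field $u_s+aEe_1$ belongs to $L^3_\sigma(D)$ and is bounded by $C'g$. We apply Lemma \ref{lemlin} to it, and Lemma \ref{lemfar} with \eqref{3G} to $Ee_1$. This gives $[T(\sigma)u_s](x)\le C'\vartheta_0(\sigma)m(x,\sigma)$. Since $\psi'$ is supported in $[0,1]$, the term $\psi'u_s$ in \eqref{weq} contributes at most $C'm(x,t)$ to $[w(t)](x)$.

Define $X$ as before, with $w$ in place of $v$. Because $1-\psi$ vanishes for $\tau\ge1$, the tensors $F_0$ and $F_1$ satisfy \eqref{Fhyp} up to the factors $C'$ and $C\varepsilon X$ respectively. Hence $X\le C'+C\varepsilon X$ with $C=C(D)$. For small $\varepsilon_1$ we let $\delta\to0$ and conclude that $w(1)^\sharp\le C'g$.

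The function $v(t)=w(1+t)$ solves \eqref{veq} with $b=w(1)$, and $[[v]]\le[[w]]$. By \eqref{vw}, it only remains to estimate $\|\rho\M g(\cdot,t)\|_r$ for $t\ge1$. The weight $\rho$ is nondecreasing in $|x'|$, and the map $z\mapsto z^L$ is injective with Jacobian at least $1$ off the axis. So \eqref{Mg} gives
\[
\|\rho\M g(\cdot,t)\|_r\le C'\|\rho(\cdot+ate_1)g\|_{r,\{|z'|\ge2L\}} .
\]
Let $|z'|\ge2L$ and $\xi=|z|$. Then $s(z)\ge|z'|^2/(2\xi)\ge t/\xi$. Further, $s(z+ate_1)\le s(z)$, and if $\xi<at/2$, then $s(z+ate_1)\le|z'|^2/(at)\le2\xi s(z)/(at)$. Together these give $1+s(z+ate_1)\le C'(1+s(z))/(1+t/\xi)$. Therefore
\[
\rho(z+ate_1)g(z)\le C'\xi^{\alpha-1}(1+t/\xi)^{\alpha-\beta}(1+s(z))^{\beta-\theta}.
\]
If $\theta\ge\max\{\alpha,\beta\}$, the right side is at most $C'\xi^{\alpha-1}(1+t/\xi)^{\alpha-\theta}\le C't^{\alpha-\theta}$. This proves the case $r=\infty$. If $r<\infty$, choose $\theta$ with $(\theta-\beta)r>1$ and $(1-\theta)r<1$. Integrating first over $s\ge t/\xi$, we obtain
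\[
\|\rho\M g(\cdot,t)\|_r^r\le C'\int_0^\infty\xi^{1-(1-\alpha)r}(1+t/\xi)^{1-(\theta-\alpha)r}\,d\xi=C't^{2-(1-\alpha)r}.
\]
The integral converges at $0$ because $(1-\theta)r<1$, and at $\infty$ because $(1-\alpha)r>2$. This proves the $L^r$ rate. The gradient rate follows from \eqref{vw} and the case $r=3$. \qed

\end{document}
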